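# Transition to Chaos beyond the Melnikov Approximation in a Parametrically Forced Self-Excited Double Well Oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the oscillator $\ddot x+\alpha(x^2-1)\dot x+(\delta-\mu\cos2\omega t)x+\gamma|x|x=0$. Litak, Borowiec, Syta and Szabelski derived its first order Melnikov threshold of chaos and observed that it fails for small $\gamma$. We prove criteria in which neither the damping nor the forcing is a perturbation. At every fixed $\alpha>0$, the first homoclinic crossing and the onset of positive entropy both occur at amplitudes tending to $|\delta|$ as $\gamma,\omega\to0$, whereas the Melnikov amplitude diverges. For all values of the parameters we also give an amplitude above which a horseshoe is always present.

## 1. Introduction

Oscillators that combine self-excitation with a periodically varying stiffness are used to model friction induced vibrations and machine tool chatter. When the potential has two wells, the transition to chaos is usually located by the Melnikov method, which treats damping and forcing as small perturbations of a homoclinic loop.

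Litak *et al.* [1] applied this method to a van der Pol oscillator with a piecewise cubic potential. Their formula agreed with simulations for moderate nonlinear stiffness, but overestimated the threshold for a weak one. They named higher order terms and the van der Pol damping as possible causes and left the question open. Lenci and Rega [2] developed higher order Melnikov functions, and Capiński and Zgliczyński [3] gave a computer assisted version with an explicit range of validity. Recent work on parametric resonators [4] still relies on the Melnikov approximation.

Another group of works avoids that approximation. Levi [5] described the horseshoes of externally forced relaxation oscillators. Papini and Zanolin [6] obtained chaos for nonlinear Hill equations with a sign-changing weight by stretching paths, a method related to that of Kennedy and Yorke [7]. Cheng and Yang [8] treated switching between non-isochronous centres, and Capiński *et al.* [9] gave computer assisted proofs for the driven pendulum. We know of no proof of chaos for the system of [1] outside the Melnikov regime.

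In this note we examine that system,

$$\ddot x+\alpha(x^2-1)\dot x+(\delta-\mu\cos2\omega t)x+\gamma|x|x=0,\tag{1}$$

for $\alpha,\gamma,\omega>0$, $\mu\ge0$ and $\delta<0$. We bound its critical amplitudes from both sides and show that the bounds meet in the limit of small $\gamma$ and $\omega$. We borrow the path stretching scheme of [6,7] and a monotonicity argument of de Mottoni and Schiaffino [10]. The stretching itself comes from the van der Pol term. While the linear force is restoring, solutions of moderate size oscillate many times, but large ones are too strongly damped to do so.

Section 2 derives three criteria and the resulting critical amplitudes. Section 3 compares them with the Melnikov formula, and Sec. 4 contains the conclusions. The estimates on single solutions are proved in Appendices A and B.

## 2. Non-perturbative Analysis

We write $a=-\delta$, $\Omega=2\omega$, $q(t)=a+\mu\cos\Omega t$ and

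$$E(m)=m^2+\alpha m+\frac{\gamma^2}{\alpha m},\qquad m>0.\tag{2}$$

With $\Phi(x)=\alpha(x^3/3-2x)$, the function $W=\frac12(\dot x+\Phi)^2+\int_0^x\alpha\Phi+\gamma|x|^3/3$ satisfies

$$\dot W=-\alpha\dot x^2+qx\dot x+(q-\gamma|x|)x\Phi .\tag{3}$$

As $(x,\dot x)\to\infty$ we have $W\to\infty$ and $\dot W\to-\infty$, uniformly in $t$. Hence all solutions enter a fixed bounded set, and the period map $\Pi$ has a compact global attractor. By *entropy* we mean the topological entropy of $\Pi$ on this attractor.

Cutting off the vector field far away turns $\Pi$ into a diffeomorphism of the sphere with Lipschitz derivative and the same entropy. Two known theorems therefore apply:

- A topological crossing of the stable and unstable manifolds of a saddle implies positive entropy [11].
- Positive entropy implies a hyperbolic periodic orbit with a transverse homoclinic orbit [12].

### Regular motion

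Suppose that $\mu\le a-E(m)$ for some $m$. In the variables $x$ and $u=\dot x+\alpha(x^3/3-x)-mx$ we have

$$\frac{\partial\dot x}{\partial u}=1,\qquad\frac{\partial\dot u}{\partial x}=q-m^2-\alpha m-2\gamma|x|+\alpha mx^2\ge q-E(m)\ge0.\tag{4}$$

Thus the difference of two solutions cannot leave the closed first quadrant or the closed third quadrant. Following [10], apply this to a solution and its shift by one period. Their difference eventually stays in one quadrant, so both coordinates of the orbit of $\Pi$ are eventually monotone, and the orbit converges. All invariant measures are then carried by fixed points, and the entropy is zero.

To exclude homoclinic solutions we need only the weaker condition

$$a-\mu>m^2+\alpha m+\frac{\gamma^2}{4\alpha m}.\tag{5}$$

The ratio $r=\dot x/x$ obeys $\dot r=q-\gamma|x|-r^2-\alpha(x^2-1)r$, and Eq. (5) gives $\dot r>0$ at $r=-m$. If $r\le-m$ at some time, then $|x|$ grows exponentially backward in time. So a nonzero solution tending to $0$ as $t\to-\infty$ has $r>-m$ throughout and never vanishes.

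For $-m\le r\le0$ we have $\dot r\ge\gamma^2/(4\alpha m)-\gamma|x|$. If the solution also tended to $0$ as $t\to+\infty$, then $r$ would become and remain positive, which is a contradiction.

**Criterion I.** *If $\mu\le a-E(m)$ for some $m>0$, then at every frequency all solutions tend to solutions of period $\pi/\omega$, the entropy is zero, and the origin has no homoclinic solution.*

### Counting zeros

From now on $\mu>a$. We put $s=\Omega t-\pi$, $z=\sqrt A\,x$ and

$$A=\frac\alpha\Omega,\qquad G=\frac{\gamma}{\Omega^2\sqrt A},\qquad M=\frac\mu{\Omega^2},\qquad B=\frac{\mu-a}{\Omega^2}<M.$$

With primes denoting $d/ds$, Eq. (1) becomes

$$z''+(z^2-A)z'=(p-G|z|)z,\qquad p(s)=M(1-\cos s)-B.\tag{6}$$

It is symmetric under $z\to-z$. The variables $y=z'+z^3/3-Az$ and $r=z'/z$ satisfy

$$y'=(p-G|z|)z,\qquad r'=p-G|z|-r^2-(z^2-A)r.\tag{7}$$

We define the phase $\theta$ by $(z,z')=\varrho(\sin\theta,\cos\theta)$. It crosses multiples of $\pi$ only upward, once at each zero of $z$. Let

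$$\nu=\max(A,\sqrt B),\qquad N=\frac{B^{3/2}}{\nu\sqrt M}=\frac{(\mu-a)^{3/2}}{\Omega\sqrt\mu\,\max(\alpha,\sqrt{\mu-a})}.\tag{8}$$

In both cases treated below we shall have

$$N\ge30,\qquad G^2\le\nu^3,\qquad 36\,G\sqrt A\le B.\tag{9}$$

Note that $\nu\ge N$ and $M>B\ge N\nu$. Define $\tau\in(0,0.73)$ by $1-\cos\tau=B/(4M)$. Then

$$\tau\ge\frac{N\nu}{\sqrt2B},\qquad p\le-\tfrac34B\ \text{ on }[-\tau,\tau],\qquad p\le0\ \text{ on }[-2\tau,2\tau].\tag{10}$$

Under Eq. (9), nonzero solutions have the following properties, proved in Appendix A.

- **(P1)** If $z$ exists on $[s-1,s]$ and $z(s)=0$, then $|z'(s)|<7\nu^{3/2}\le M^{3/2}$. After any zero with $|z'|\le M^{3/2}$, the bound $|z|<7\sqrt M$ holds until the next zero occurs or a time $2\pi$ has elapsed.
- **(P2)** If $A^2\ge100B$, the inequality $y/z>-A/4$ persists while $0<z^2\le2A$, and it gives $r\ge A/12$ there.
- **(P3)** Consecutive zeros are at least $\nu/(400B)$ apart.
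- **(P4)** If $z$ exists on $[-3,\tau]$ and $|z(-\tau)|=\sqrt\nu$, then it has at least $N/29-1$ zeros in $[-\tau,\tau]$. It has at least two if $A^2>B$.

### Homoclinic crossing

Suppose that

$$\max\left\{36\gamma,\ 10\,(a\alpha^2\Omega^2)^{1/3}\right\}\le\mu-a\le\frac{\min(a,\alpha^2)}{100}.\tag{11}$$

Then $100B\le\min(M,A^2)$, $\nu=A$, and Eq. (9) holds. Put $L=M/(A+\sqrt M)$. One checks that $B/A\le L/50$, so that $L\ge1500$, and that $M/A\le4L^2$.

We introduce the periodic barrier

$$R(s)=\frac A2-\sqrt{\frac{A^2}4+\frac{p-3B}2}.\tag{12}$$

It satisfies $R\le3B/A$ everywhere and $R\le-L/4$ on $J=[\pi/2,3\pi/2]$. With $\beta=(p+3B)/2\ge B$ we have $|p'|\le2\sqrt{M\beta}$, and hence $|R'|\le|p'|/A\le\beta/50$. At $r=R$, Eq. (7) gives

$$(r-R)'=\beta-R'-G|z|-z^2R>0\qquad\text{if }z^2\le A/8\ \text{ or }\ s\in J.\tag{13}$$

Indeed, $G|z|+z^2R$ is at most $B/36+3B/8$ in the first case and at most $G^2/L<B/1000$ in the second. Moreover,

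$$\int_{\pi/2}^sR\le-\frac{\pi L}4+\frac{3\pi B}A\le-\frac L2\qquad(s\ge3\pi/2),\tag{14}$$

and this integral tends to $-\infty$.

Consider the linearized Riccati equation $r'=p+Ar-r^2$. Its solutions cross $r=3A/4$ and $r=R$ only upward, and $r'<0$ for large $|r|$. So it has periodic solutions $r_u>3A/4$ and $r_s<R$. By Eq. (14) the origin is a saddle, and these are its unstable and stable slopes.

By (P2), every solution on the positive branch of the unstable manifold increases until it reaches $z=\sqrt A$. The time $s_A$ at which it does so is continuous along the branch. It is shifted by $2\pi$ under $\Pi$, so it takes every real value.

Choose a piece of the branch on which $s_A\ge-\tau$, running from $s_A>\pi/2$ to $s_A=-\tau$, and take $\theta(-\tau)\in(0,\pi)$. At the first end $\theta(\pi/2)<\pi$. At the second end $\theta(\pi/2)>2\pi$ by (P4). Thus at time $\pi/2$ the unstable manifold contains an arc $\Gamma$ along which $\theta$ runs through $[\pi,2\pi]$. This arc avoids the origin, and $|z|<7\sqrt M$ on it by (P1).

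We now use a shooting argument of Ważewski type with the cones

$$\mathcal C_+(s)=\{z\ge0,\ z'\ge Rz\},\qquad\mathcal C_-=-\mathcal C_+ .$$

The ends of $\Gamma$ lie in different cones. For a solution starting on $\Gamma$, let $s^*\le\infty$ be the first time at which it lies in either cone. Before that time $r<R$, so

$$|z|\le7\sqrt M\exp\int_{\pi/2}^sR.$$

For $3\pi/2\le s\le s^*$ this gives $z^2\le49Me^{-L}\le A/8$. By Eq. (13), a first entry through $r=R$ is therefore transversal, and so is an entry through $z=0$. Wherever $s^*$ is finite, it is continuous and the cone entered is locally constant.

Fix a large $S$. The points of $\Gamma$ with $s^*\le S$ form two disjoint nonempty closed sets, one for each cone. So there is a subarc with $s^*>S$ in its interior, whose ends enter different cones exactly at time $S$.

As $S\to\infty$, the image of this subarc at time $S$ shrinks to the origin, because $z\to0$ uniformly and $z''$ is uniformly bounded. The local stable manifold is tangent to the line $z'=r_sz$, which strictly separates the two cones away from the origin. For large $S$ the ends of the image thus lie on opposite sides of it. This is a topological crossing.

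**Criterion II.** *Under Eq. (11) the origin is a saddle, its stable and unstable manifolds cross topologically, and the entropy is positive.*

### A horseshoe for all larger amplitudes

Let $K$ be a sufficiently large absolute constant, and suppose that

$$\mu\ge a+K\sqrt{aE(\Omega)}+K^2E(\Omega).\tag{15}$$

Then $(\mu-a)^2\ge K^2\mu E(\Omega)$, which means $B^2\ge K^2M(1+A+G^2)$. It follows that $B\ge K^2(1+A+G^2)$ and $N\ge K$, so Eq. (9) holds.

Fix $\epsilon=10^{-12}$, $\eta=\epsilon^6$ and $v_*=\exp(-4\epsilon^3\sqrt M)$. Define $\sigma\in(\tau,\pi/2+2\eta)$ by $p(\sigma)=\eta M$, and put $s_0=\sigma-2\pi$. Appendix B proves two more properties.

- **(P5)** If $z(s_0)=0$ and $v_*\le z'(s_0)\le M^{3/2}$, then $z(-\tau)>\sqrt\nu$ and $z$ has fewer than $N/100$ zeros in $[-\tau,\sigma]$.
- **(P6)** If $|z(-\tau)|\ge\sqrt\nu$ and $z(\sigma)=0$, then $|z'(\sigma)|\ge v_*$.

Call a path of initial data at time $s_0$ *admissible* if its ends lie on $z=0$, with velocities of opposite signs and moduli in $[v_*,M^{3/2}]$. The segment from $(0,-1)$ to $(0,1)$ is an example.

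By (P5), $z(-\tau)$ runs from above $\sqrt\nu$ to below $-\sqrt\nu$ along an admissible path. Follow the path from its positive end until $z(-\tau)=\sqrt\nu$ for the first time, and take $\theta(-\tau)\in(0,\pi)$ on this piece. The initial end has fewer than $N/100$ zeros in $[-\tau,\sigma]$. By (P4), the final end has at least $N/29-1\ge N/40+1$.

Hence for every integer $n\in[N/100,N/40]$ there is a subpath along which $\theta(\sigma)$ runs through $[n\pi,(n+1)\pi]$. By (P1) and (P6), its image at time $\sigma=s_0+2\pi$ is again admissible. The same construction works from the negative end.

Let $D_{\pm,n}$ be the closed set of initial data for which $\pm z(-\tau)\ge\sqrt\nu$ and the phase of $\pm z$ at time $\sigma$ lies in $[n\pi,(n+1)\pi]$. We have shown that every admissible path has a subpath in each $D_{\pm,n}$ whose image is admissible. Nested subpaths then give an orbit with any prescribed forward itinerary through these sets.

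Starting from the above segment at earlier and earlier periods, and passing to a limit with the help of Eq. (3), we obtain a bounded orbit with any two-sided itinerary.

On such an orbit $z(\sigma)\ne0$. Otherwise (P1), (P6) and (P5) would give fewer than $N/100$ zeros in the next window. The itinerary is therefore unique and depends continuously on the orbit. So $\Pi$, restricted to a compact invariant set, is semiconjugate to a full shift on at least $N/40$ symbols.

**Criterion III.** *There is an absolute constant $K$ such that, for all $\alpha,\gamma,\omega,a>0$ and every $\mu$ satisfying Eq. (15), the entropy is at least $\ln(N/40)>0$. For any sequence of signs and of integers $n_j\in[N/100,N/40]$, $j\in\mathbb Z$, some bounded solution has the $j$-th sign at $s=2\pi j-\tau$ and exactly $n_j$ zeros in $[2\pi j-\tau,\,2\pi j+\sigma]$.*

### Critical amplitudes

We distinguish three amplitudes:

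- $\mu_h$ is the infimum of the amplitudes at which the origin has a homoclinic solution.
- $\mu_e$ is the infimum of the amplitudes with positive entropy.
- $\mu_p$ is the infimum of the amplitudes above which the entropy is always positive.

Criterion I with $m=\gamma/\alpha$, together with Criterion II, gives

$$|\delta|-2\gamma-\frac{\gamma^2}{\alpha^2}\ \le\ \mu_h,\ \mu_e\ \le\ |\delta|+\max\left\{36\gamma,\ 10\,(4|\delta|\alpha^2\omega^2)^{1/3}\right\}.\tag{16}$$

The lower bound always holds. The upper bound holds whenever the maximum in it is at most $\min(|\delta|,\alpha^2)/100$. Criteria I and III give, without any restriction on the parameters,

$$|\delta|-E\ \le\ \mu_e\ \le\ \mu_p\ \le\ |\delta|+K\sqrt{|\delta|E}+K^2E,\qquad E=4\omega^2+2\alpha\omega+\frac{\gamma^2}{2\alpha\omega}.\tag{17}$$

Consequently, for every fixed $\alpha>0$ and $\delta<0$,

$$\mu_h,\ \mu_e\to|\delta|\quad\text{as }\gamma,\omega\to0,\qquad\qquad\mu_p\to|\delta|\quad\text{as }\omega,\ \gamma^2/\omega\to0.\tag{18}$$

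Equations (16)–(18) are our main result.

## 3. Comparison with the Melnikov Criterion

For $\delta=-1$, the approximation of $\mu_h$ obtained in [1] is

$$\mu_c=\frac{\alpha\sinh2\pi\omega}{12\pi\omega^2(1+4\omega^2)}\left|\frac65-\frac{36}{35\gamma^2}\right|.\tag{19}$$

It describes the limit $\alpha,\mu\to0$ at fixed $\gamma$ and $\omega$, and our results do not conflict with it there. In three other limits it exceeds the true threshold by an unbounded factor.

| Limit, at fixed $\alpha$ | Eq. (19) | Proved here |
|---|---|---|
| $\gamma,\omega\to0$ | $\mu_c\sim6\alpha/(35\gamma^2\omega)$ | $\mu_h,\mu_e\to1$ |
| $\gamma\to0$, $\omega$ fixed | $\mu_c\propto\gamma^{-2}$ | $\mu_p$ stays bounded |
| $\omega\to\infty$, $\gamma^2\ne6/7$ fixed | $\mu_c\propto e^{2\pi\omega}/\omega^4$ | $\mu_p=O(\omega^2)$ |

For example, take $\alpha=1$, $\gamma=10^{-4}$ and $\Omega=10^{-5}$. Equation (16) places $\mu_h$ and $\mu_e$ between $0.9997$ and $1.005$, while Eq. (19) gives about $3\cdot10^{12}$.

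The substitution $x\to x/\gamma$ shows why Eq. (19) fails for small $\gamma$. The effective coefficient of the nonlinear damping is $\alpha/\gamma^2$, which is large even when $\alpha$ is small.

In the discrepant case of [1], with $\alpha=0.1$, $\gamma=0.2$ and $\omega=0.4$, this coefficient equals $2.5$. Chaos was reported there at $\mu=0.94$, against the prediction $\mu_c\approx1.5$. The reported value is close to our limit $|\delta|=1$, although the constants in our upper bounds do not reach those parameters. Equation (5) does apply to them. With $m=0.35$ it excludes homoclinic solutions for $\mu\le0.55$ at every frequency.

## 4. Summary and Conclusions

We have obtained necessary conditions and sufficient conditions for chaos in Eq. (1) at arbitrary damping strength. They show that the threshold does not grow like $\gamma^{-2}$ when the nonlinear stiffness is weak. For slow forcing it saturates at $\mu=|\delta|$, the amplitude at which the linear stiffness first changes sign.

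When $\omega$ and $\gamma^2/\omega$ are small, the transition is sharp. Below a narrow window around $|\delta|$ every motion is asymptotically periodic. At every amplitude above the window there is a horseshoe, and the entropy grows at least like $\frac12\ln\mu$.

The constants have not been optimized, and the value of $K$ supplied by the proof is far too large for numerical use. We have not shown that the chaotic sets are attracting. The exact threshold at moderate $\gamma$ and $\omega$ remains open.

## Appendix A

We prove (P1)–(P4), using $p\ge-B\ge-\nu^2$, $A\le\nu$ and Eq. (9). By symmetry we may take $z>0$ on each interval between zeros.

**Property (P1).** Suppose that $z(s)=0$ and $z'(s)\le-7\nu^{3/2}$. Follow the solution backward and regard $v=-z'$ as a function of $z$. While $v\ge4\nu^{3/2}$,

$$\frac{dv}{dz}=z^2-A+\frac{(p-Gz)z}v\ge z^2-\nu-\frac{\sqrt\nu\,z+z^2}4\ge\frac{z^2}2-\frac{17}{16}\nu.\tag{A.1}$$

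Integration gives $v\ge5\nu^{3/2}+z^3/12$ for all $z\ge0$. The solution then blows up backward within a time $2/\nu<1$, a contradiction.

Next, suppose that $z$ reaches $7\sqrt M$ within a time $2\pi$ after a zero with $z'\le M^{3/2}$. At the first such moment $z'\ge0$, so $y\ge(343/3-7)M^{3/2}>107M^{3/2}$. But $y'\le14M^{3/2}$ gives $y\le(1+28\pi)M^{3/2}<90M^{3/2}$.

**Property (P2).** The ratio $\zeta=y/z$ satisfies $\zeta'=p-Gz-\zeta r$ and $r=\zeta+A-z^2/3$. For $\zeta\ge-A/4$ and $z^2\le2A$ this gives $r\ge A/12$. At $\zeta=-A/4$ we therefore have $\zeta'\ge-2B+A^2/48>0$.

**Property (P3).** Between consecutive zeros, $\rho=-r$ runs from $-\infty$ to $+\infty$. For $\rho\ge\nu$,

$$\rho'=-p+Gz-z^2\rho+A\rho+\rho^2\le B+\frac{G^2}{4\rho}+A\rho+\rho^2\le4\rho^2.\tag{A.2}$$

The passage takes a time at least $1/(4\nu)$, which proves the claim if $A^2\le100B$.

Let $A^2>100B$. Just after a zero $\zeta$ is large and positive, so by (P2) the solution reaches $z^2=2A$ with $r>0$. Put $\kappa=10B/A$. At $r=-\kappa$ and $z^2\ge3A/2$,

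$$r'\ge-2B+\frac{\kappa z^2}3-Gz\ge-2B+\frac52B-\frac{3G^2}{2\kappa}>0.\tag{A.3}$$

So the descent to $z^2=3A/2$ takes a time at least $\ln(4/3)/(2\kappa)>A/(400B)$.

**Property (P4).** We first show that $z'(-\tau)<8\nu^{3/2}$. If not, follow the solution backward. While $p\le0$ and $z,z'>0$ we have $dz'/dz\le\nu$. The solution therefore reaches $z=0$ within a time $1/(7\nu)<\tau$, with $z'\ge7\nu^{3/2}$. This contradicts (P1).

In $[-\tau,\tau]$, the variable $y$ decreases on each interval where $z>0$. It starts below $9\nu^{3/2}$, by the last paragraph and (P1). Thus $z'\le9\nu^{3/2}+\nu z-z^3/3$. It follows that $z\le4\sqrt\nu$, and that $z'\le10\nu^{3/2}$ whenever $z=\sqrt\nu$.

*Case $A^2\le B$.* The function $\varphi=r+z^2/2$ satisfies $0\le\varphi-r\le8\nu$ and

$$\varphi'=p-Gz+Ar-r^2\le-\frac B4-\frac{r^2}2.\tag{A.4}$$

Since $|r|$ is at least the distance from $\varphi$ to $[0,8\nu]$, an interval without zeros has length at most $32\nu/B+\pi\sqrt{8/B}<41\nu/B$.

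*Case $A^2>B$.* Start at a moment when $z=\sqrt A$, and put $w=r+\frac12z^2-\frac A2\ln(z^2/A)$. Then $w>r$, initially $w\le10.5A$, and

$$w'=p-Gz-r^2\le-\tfrac34B-r^2.\tag{A.5}$$

Within a time $14A/B$ we have $w\le0$. After that $w'\le-\frac34B-w^2$, so $z$ vanishes within a further time $2A/B$.

At the last passage through $\sqrt A$ before this zero, $y\le-\frac23A^{3/2}$. From then on $y<0$ and

$$\left(y^2+\tfrac34Bz^2\right)'=2yz\left(p+\tfrac34B-Gz\right)+\tfrac32Bz^2\left(A-\tfrac13z^2\right)\ge0.\tag{A.6}$$

Hence $z'^2\ge\frac49A^3+\frac34AB\ge\frac{43}{36}AB$ at the zero.

On the following outward motion, $z'^2+\frac{37}{36}Bz^2$ does not decrease while $|z|\le\sqrt A$. So $z'^2\ge AB/6$, and $|z|$ returns to $\sqrt A$ within a time $3A/B$. The argument can now be repeated, and every interval of length $20A/B$ in the window contains a zero.

By Eq. (10) the window has length at least $\sqrt2N\nu/B$. Both statements of (P4) follow.

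## Appendix B

Here Eq. (15) holds. We use $M\ge K^2$, $A\le\nu\le M/K$ and $G\le\sqrt M/K$. The constant $K$ is taken large in terms of $\epsilon$ only.

**Property (P5).** Up to the first zero in $(s_0,\sigma]$, property (P1) gives $Gz\le7M/K\le\eta M/2$. On $[s_0,-\sigma]$ we have $p\ge\eta M$, so $p-Gz\ge p/2>0$. Therefore $z'$ stays positive on this interval, and $z'+z^3/3$ increases. In particular $z(s_0+\epsilon)\ge\epsilon v_*/2$.

On $[s_0+\epsilon,s_0+2\epsilon]$ we have $p\ge\epsilon^2M/3$. Put $\lambda=\epsilon\sqrt M/3$ and

$$\Psi=\min(r,\lambda)+\tfrac12z^2+\lambda\ln z .$$

Where $r<\lambda$, Eq. (7) gives $\Psi'\ge p/2\ge\lambda^2$. Almost everywhere else $\Psi'\ge\lambda r\ge\lambda^2$. If $z$ stayed below $Z=\epsilon^2\sqrt M$ on this interval, we would obtain

$$\frac{\epsilon^3M}9\le\lambda+\frac{Z^2}2+\lambda\ln\frac{2Z}{\epsilon v_*}\le2\epsilon^4M\tag{B.1}$$

for large $K$, which is false. So $z=Z$ at some time $s_1\le s_0+2\epsilon$.

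Now put $D=zz'-p+3\epsilon M$. Since $p(s_1)\le(\eta+2\epsilon)M$, we have $D(s_1)>0$. Equation (6) gives

$$(zz')'=z'^2+z^2(p-Gz-zz')+Azz'.$$

If $D=0$ while $z\ge Z$, then $zz'\ge-2M$ and $D'\ge2\epsilon MZ^2-2AM-M>0$. Hence $D>0$ as long as $z\ge Z$. Integrating, we find that during this time

$$\frac{z^2}2\ge\frac{Z^2}2+Q(s)-20\epsilon M,\qquad Q(s)=\int_{s_0}^sp.\tag{B.2}$$

The solution increases until $s=-\sigma$. It then stays above $Z$ for as long as $Q>20\epsilon M$. For $|s|\le\sigma$,

$$Q(s)\ge2\pi(M-B)-4\eta M+M\int_s^\sigma(\cos s'-\cos\sigma)\,ds'.\tag{B.3}$$

If $B\le M/2$, then $Q>20\epsilon M$ on all of $[-\sigma,\sigma]$, and there are no zeros.

If $B>M/2$, then $\sigma>\pi/3$. With $\ell=10\sqrt\epsilon$, the integral in Eq. (B.3) is at least $\ell^2/4=25\epsilon$ for $s\le\sigma-\ell$. All zeros therefore lie in $[\sigma-\ell,\sigma]$. By (P3) their number is at most

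$$1+400\,\ell B/\nu\le1+400\sqrt2\,\ell N<N/100 .$$

In both cases $z(-\tau)>Z>\sqrt\nu$.

**Property (P6).** On $[-\tau,\sigma]$ put $k=2\eta M-p\ge\eta M$ and $H=z'^2+kz^2+\frac23G|z|^3$. Then

$$H'=2(A-z^2)z'^2+4\eta Mzz'+k'z^2\ge-\left(2z^2+2\sqrt{\eta M}+\eta^{-1}\right)H.\tag{B.4}$$

Whenever $H\le1$ we have $z^2\le1$, and so $H'\ge-3\sqrt{\eta M}\,H$ for large $K$. Initially $H\ge\eta M\nu\ge1$, and the interval is shorter than $2.4$. Hence $z'(\sigma)^2=H(\sigma)\ge\exp(-8\sqrt{\eta M})=v_*^2$.

## References

[1] G. Litak, M. Borowiec, A. Syta, K. Szabelski, Transition to chaos in the self-excited system with a cubic double well potential and parametric forcing, Chaos Solitons Fractals 40 (2009) 2414–2429; arXiv:nlin/0601032.

[2] S. Lenci, G. Rega, Higher-order Melnikov functions for single-DOF mechanical oscillators: theoretical treatment and applications, Math. Probl. Eng. 2004 (2004) 145–168.

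[3] M. J. Capiński, P. Zgliczyński, Beyond the Melnikov method: a computer assisted approach, arXiv:1603.07131.

[4] A. Shachar, G. Margiani, A. Eichler, O. Shoshani, From local to global chaos in a parametric micromechanical resonator, arXiv:2611.41338.

[5] M. Levi, Qualitative analysis of the periodically forced relaxation oscillations, Mem. Amer. Math. Soc. 32 (1981), no. 244.

[6] D. Papini, F. Zanolin, On the periodic boundary value problem and chaotic-like dynamics for nonlinear Hill's equations, Adv. Nonlinear Stud. 4 (2004) 71–91.

[7] J. Kennedy, J. A. Yorke, Topological horseshoes, Trans. Amer. Math. Soc. 353 (2001) 2513–2530.

[8] J. Cheng, X.-S. Yang, Topological horseshoe induced by periodic switching between non-isochronous planar systems, arXiv:2604.26447.

[9] M. J. Capiński, S. Llavayol, A. Passeggi, Rotational chaos in the driven pendulum, arXiv:2611.29608.

[10] P. de Mottoni, A. Schiaffino, Competition systems with periodic coefficients: a geometric approach, J. Math. Biol. 11 (1981) 319–335.

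[11] K. Burns, H. Weiss, A geometric criterion for positive topological entropy, Commun. Math. Phys. 172 (1995) 95–118.

[12] A. Katok, Lyapunov exponents, entropy and periodic orbits for diffeomorphisms, Publ. Math. IHÉS 51 (1980) 137–173.
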